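\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{A Bochner Theorem for Multi-indexed\\ Askey-Wilson Polynomials of Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Odake and Sasaki asked whether their multi-indexed orthogonal polynomials have counterparts in several variables. We answer this for the Koornwinder system in $n\ge2$ variables, with generic Askey-Wilson parameters and arbitrary coupling $t$. Consider symmetric polynomials which are orthogonal for a rational multiple of the Koornwinder weight, satisfy a second order difference equation with rational coefficients, and are complete in an algebraic sense. If $t$ is not an integer power of $q$, they are Koornwinder polynomials with shifted parameters, times a common factor. If it is, the only further possibility is a system of non-interacting particles, and determinants of multi-indexed Askey-Wilson polynomials realise it. We assume neither a Darboux transformation nor integrability, and nothing about the spectrum or the form of the denominator.
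\end{abstract}

\section{Introduction}

Exceptional orthogonal polynomials \cite{gkm} satisfy second order equations and are complete, although some degrees are missing. Odake and Sasaki constructed the multi-indexed families of Laguerre and Jacobi type \cite{os25} and of Wilson and Askey-Wilson type \cite{os27} by multiple Darboux transformations. Each weight function is a classical one divided by a polynomial, and infinitely many denominators occur. For differential equations in one variable, Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{ggm} proved that Darboux transformations account for every exceptional family.

The paper \cite{os27} closes with the problem of constructing multi-indexed polynomials of several variables. The question was raised again in \cite{hhv}. The standard symmetric Askey-Wilson polynomials of $n$ variables are Koornwinder's \cite{koo}, which describe $n$ identical particles with a pair coupling $t$. At $t=q$ the particles are free fermions, and determinants of the polynomials of \cite{os27} give examples. The problem is what happens when the particles interact.

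We prove that for generic Askey-Wilson parameters the interaction excludes every such deformation (Theorem \ref{main}). The result concerns all rational modifications of the weight, however they are constructed.

The logic has three steps. First, orthogonality and duality force the deformed Hamiltonian to be a Darboux transform of Koornwinder's. Second, this transformation carries along all the higher conserved operators of van Diejen \cite{vd1}. This step could fail at resonances of the energy, and we exclude them by showing that a certain ratio of norms is not a square. Third, the commutativity of the first two operators gives functional equations, which we solve.

Several tools come from earlier work. Our formal wave operator encodes the Harish-Chandra series \cite{ls}. The construction of an intertwiner by projection follows an idea of Berest, as used in \cite{cha,bc}. The last step is a difference analogue of the method of Ochiai, Oshima and Sekiguchi \cite{oos}; see also \cite{ar} for a uniqueness result in classical mechanics. Berest and Chalykh \cite{bc} construct Darboux transforms of rational Calogero-Moser differential operators from special hyperplane arrangements. We know of no earlier classification of exceptional polynomials of Koornwinder type.

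Section two recalls the Koornwinder system, states the theorem and sets up the formal calculus. The intertwiner and the commuting operators are obtained in section three, and the deformed Hamiltonian is determined in section four. Section five contains a summary and comments. Two elementary calculations are placed in the Appendix.

\section{Formulation}

\subsection{Original system}

Throughout, $n\ge2$, $0<q<1$, $0<t<1$, $|a_r|<1$, and
\begin{equation}
 a_1,a_2,a_3,a_4\ \text{are algebraically independent over}\ \Bbbk\eqdef\overline{\mathbb{Q}(q,t)}.\label{gen}
\end{equation}
For each $q,t$ this holds for almost all $a_r$. The group $W$ of signed permutations acts on $x=(x_1,\ldots,x_n)$ by permutations and inversions, and $\cP$ is the ring of $W$-invariant Laurent polynomials. We write
\[
 T^\mu f(x)=f(q^\mu x),\quad T_i=T^{e_i},\quad I=\{\pm e_1,\ldots,\pm e_n\},\quad \omega_r=e_1+\cdots+e_r.
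\]
A {\em difference operator} is a finite combination of the $T^\mu$, $\mu\in\Z^n$, with rational coefficients. A {\em divisor} is an irreducible hypersurface of $(\C^*)^n$. An {\em orbit} is a set $sq^{\Z}\subset\C^*$, and its {\em smallest} member with some property is the one of least modulus.

The Koornwinder polynomials $P_\lambda$, labelled by partitions, are monic and triangular in the dominance order. They are orthogonal for the bilinear form $\langle f,g\rangle=\int fg\,\Delta$ on the torus $|x_i|=1$, where
\[
 \Delta=\prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_{r}(a_rx_i^{\pm1};q)_\infty}
 \prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.
\]
In products, $\pm$ means that all choices of sign are taken. Put
\begin{gather*}
 \hat a_1=\sqrt{a_1a_2a_3a_4/q},\qquad \hat a_r=a_1a_r/\hat a_1\quad(r=2,3,4),\\
 z(\lambda)_i=\hat a_1t^{n-i}q^{\lambda_i},\qquad x(\lambda)_i=a_1t^{n-i}q^{\lambda_i},\\
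 w(y)=\frac{\prod_r(1-a_ry)}{\hat a_1(1-y^2)(1-qy^2)},\qquad v(y)=\frac{1-ty}{t^{1/2}(1-y)}.
\end{gather*}
The $\hat a_r$ also satisfy \eqref{gen}. Let $g_r(z)$ be the $r$-th elementary symmetric function of the $z_i+z_i^{-1}$, and put $h=g_1$. We use three known facts \cite{koo,vd1,vd2,sahi}.

\medskip\noindent{\em Difference equations.} There are commuting $W$-invariant difference operators $H_1,\ldots,H_n$ with $H_rP_\lambda=g_r(z(\lambda))P_\lambda$. They are defined and commute for all non-zero $t,a_r$. The shifts $T^\mu$ in $H_r$ have $\mu\in\{0,\pm1\}^n$ with at most $r$ non-zero entries. The coefficients have poles only where some $x_i^2$, $x_ix_j$ or $x_i/x_j$ lies in $\{q^{-1},1,q\}$. The coefficient of $T^{\omega_r}$ is
\begin{equation}
 A_{\omega_r}=\prod_{i\le r}w(x_i)\prod_{i<j\le r}v(x_ix_j)v(qx_ix_j)\prod_{i\le r<j}v(x_ix_j^{\pm1}),\label{top}
\end{equation}
and $A_\mu$, $\mu\in W\omega_r$, denotes its $W$-image. The Hamiltonian is the Koornwinder operator
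\[
 H=H_1=\sum_{\mu\in I}A_\mu(T^\mu-1)+h(z(0)).
\]
For $g\in\C[z^{\pm1}]^W$, $H_g$ is the polynomial in the $H_r$ with eigenvalues $g(z(\lambda))$.

\medskip\noindent{\em Duality.} We have $P_\lambda(x(0))\ne0$. For each partition $\mu$ there is $\hat p_\mu\in\C[z^{\pm1}]^W$ with
\begin{equation}
 P_\lambda(x(\mu))=P_\lambda(x(0))\,\hat p_\mu(z(\lambda))\quad\text{for all }\lambda.\label{dual}
\end{equation}

\noindent{\em Norms.} We have $\langle P_\lambda,P_\lambda\rangle=\text{const}\cdot N(z(\lambda))\neq0$, where
\begin{equation}
 N(z)=\prod_i\frac{(z_i^2,qz_i^2;q)_\infty}{\prod_r(\hat a_rz_i,qz_i/\hat a_r;q)_\infty}
 \prod_{i<j}\frac{(z_iz_j^{\pm1},qz_iz_j^{\pm1};q)_\infty}{(tz_iz_j^{\pm1},qt^{-1}z_iz_j^{\pm1};q)_\infty}.\label{norm}
\end{equation}

\subsection{Exceptional systems}

An {\em exceptional Koornwinder system} is a family of non-zero polynomials $Q_j\in\cP$, with linear span $\cU$, satisfying three conditions.
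\begin{itemize}
\item[(E1)] The $Q_j$ are eigenfunctions of a $W$-invariant difference operator
\[
 \tH=\sum_{\mu\in I}\tA_\mu(x)T^\mu+U(x),\qquad \tA_\mu\ne0.
\]
\item[(E2)] $\cU\supset\sigma\cP$ for some non-zero $\sigma\in\cP$.
\item[(E3)] The $Q_j$ are mutually orthogonal for a symmetric bilinear form $(\ ,\ )$ on $\cU$, and there is a non-zero $\kappa\in\cP$ with
\[
 (f,\sigma g)=\langle\kappa f,g\rangle\qquad(f\in\cU,\ g\in\cP).
\]
\end{itemize}
Condition (E2) is the algebraic completeness. In one variable it implies that only finitely many degrees are missing. Condition (E3) says that the weight is $(\kappa/\sigma)\Delta$. It includes orthogonality for $\Delta/\rho$, with $\rho\in\cP$ free of zeros on the torus, since $\sigma$ may be taken divisible by $\rho$. It also allows residue terms on the zeros of $\sigma$. Positivity is not required.

The basic examples are determinants. Let $P_{\mathcal{D},m}(\eta)$ be the multi-indexed Askey-Wilson polynomials, in a parameter range where the denominator polynomial $\Xi_{\mathcal{D}}$ has no zeros in the rectangle of \cite[\S3.4]{os27}. They are orthogonal for an Askey-Wilson weight divided by $\rho(\eta)$, the product of the two half-step shifts of $\Xi_{\mathcal{D}}$. Odake \cite[Appendix B]{oda} proved that their span is stable under multiplication by any polynomial whose divided difference is divisible by $\Xi_{\mathcal{D}}$. Hence it contains $\rho P_{\mathcal{D},0}\,\C[\eta]$. It follows that
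\begin{equation}
 Q_\lambda=\frac{\det\bigl(P_{\mathcal{D},\lambda_i+n-i}(\eta_j)\bigr)}{\prod_{i<j}(\eta_i-\eta_j)},\qquad \eta_j=\tfrac12(x_j+x_j^{-1}),\label{det}
\end{equation}
satisfy (E1)--(E3) for $t=q$. They do so for every $t=q^k$, $k\ge1$, because these weights differ by polynomial factors.

\begin{thm}\label{main}
Assume \eqref{gen} and $n\ge2$. For every exceptional Koornwinder system there is a rational function $G$ such that one of the following holds.
\begin{itemize}
\item[\rm(i)] $\tH=c\,GH'G^{-1}+c_0$, where $c,c_0$ are constants and $H'$ is the Koornwinder operator with parameters $a'_r\in a_rq^{\Z}$ and $t'\in tq^{\Z}$.
\item[\rm(ii)] $t\in q^{\Z}$ and $\tH=G(L_1+\cdots+L_n)G^{-1}$, where $L_i$ is one and the same difference operator of one variable, acting on $x_i$.
\end{itemize}
If $t\notin q^{\Z}$, then {\rm(i)} holds with a $W$-invariant $G$ for which every $Q_j/G$ belongs to $\cP$. The $Q_j$ are then, up to a common factor, symmetric polynomial eigenfunctions of $H'$.
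\end{thm}

\subsection{Formal wave operator}

Fix $\xi\in\mathbb{R}^n$ with rationally independent entries $\xi_1>\cdots>\xi_n>0$, and order $\Z^n$ by $\xi\cdot\gamma$. Consider formal series $X=\sum_\gamma x^\gamma X_\gamma(z)$, $X_\gamma\in\C(z)$, whose support has finitely many elements above any given point. With the rule $c(z)x^\gamma=x^\gamma c(q^\gamma z)$ they form a skew field. The product is the matrix product for the entries
\[
 X(\mu,\nu)\eqdef X_{\mu-\nu}(q^\nu z),
\]
and all sums in it are finite. The functions $h_p\eqdef h(q^pz)$, $p\in\Z^n$, are distinct.

A difference operator $\cX$ becomes such a series when we expand its coefficients and put $z_i=\hat a_1t^{n-i}T_i$. The $\cX_\gamma$ are then Laurent polynomials, and $\cX x^\lambda=\sum_\gamma\cX_\gamma(z(\lambda))x^{\lambda+\gamma}$. Since $H=h+\text{lower terms}$, there is a unique $S=1+\text{lower terms}$ with
\[
 HS=Sh.
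\]
We put $\hat\cX\eqdef S^{-1}\cX S$. A statement holds for {\em almost all} $\lambda$ if it holds whenever $z(\lambda)$ avoids finitely many divisors. Such points $z(\lambda)$ are Zariski dense.

Call $\cX$ {\em banded}, with finite band $\Gamma\subset\Z^n$, if each $\cX P_\lambda$ is a combination of the $P_{\lambda+\gamma}$, $\gamma\in\Gamma$. Let $\deg_r$ be the total degree of a rational function in $x_1,\ldots,x_r$.

\begin{lem}\label{band}
{\rm(a)} If $\cX$ preserves $\cP$ and is symmetric for $\langle\ ,\ \rangle$, then it is banded. The band depends only on an upper bound $m$ for the degrees $\deg_r$ of its coefficients.\\
{\rm(b)} If $\cX$ has band $\Gamma$, then $\hat\cX$ is supported in $\Gamma$, and $\cX P_\lambda=\sum_\gamma\hat\cX_\gamma(z(\lambda))P_{\lambda+\gamma}$ for almost all $\lambda$.\\
{\rm(c)} For banded $\cX_0,\ldots,\cX_l$, the set of $(c_k)\in\C(z)^{l+1}$ with $\sum_k\hat\cX_kc_k=0$ is stable under $W$ acting on $z$.\\
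{\rm(d)} If $\cX$ is banded, the support of $\hat\cX$ is $W$-invariant.
\end{lem}
\pf (a) If $P_\mu$ occurs in $\cX P_\lambda$, triangularity gives $\omega_r\cdot(\mu-\lambda)\le m$ for all $r$. By symmetry $P_\lambda$ occurs in $\cX P_\mu$, so $|\omega_r\cdot(\mu-\lambda)|\le m$.

(b) The coefficients of $P_\lambda$ and of $S$ obey the same recursion. So, down to any fixed order, $P_\lambda=\sum_\gamma S_\gamma(z(\lambda))x^{\lambda+\gamma}$ for almost all $\lambda$. The expansion coefficients of $\cX P_\lambda$ therefore solve the triangular system $\cX S=S\hat\cX$ at $z=z(\lambda)$.

(c) By (b), the relation means that $\sum_kc_k(z(\lambda))\cX_kP_\lambda=0$ for almost all $\lambda$. For almost all $\mu$, \eqref{dual} gives $(\cX_kP_\lambda)(x(\mu))=P_\lambda(x(0))K_{k\mu}(z(\lambda))$ with $K_{k\mu}\in\C[z^{\pm1}]^W$. By density the relation is equivalent to the equations $\sum_kc_kK_{k\mu}=0$, whose coefficients are $W$-invariant.

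(d) Apply (c) to $\cX_k=H^k\cX$. The relations are the polynomials $\sum_kc_kE^k$ vanishing at $E=h_\gamma$ for all $\gamma$ in the support. So the minimal monic one, $\prod_\gamma(E-h_\gamma)$, is $W$-invariant. Finally, $W$ permutes the $h_\gamma$ through its action on $\gamma$.\qed

We call the following divisors {\em special}:
\[
 z_i=s\quad(s\in\pm q^{\Z/2}\text{ or }s\in\hat a_r^{\pm1}q^{\Z}),\qquad
 z_iz_j^{\pm1}=s\quad(s\in q^{\Z}\text{ or }s\in t^{\pm1}q^{\Z}).
\]
The shifts permute them, and they contain all zeros and poles of $N$. For $\zeta\in\mathbb{R}^n$ with rationally independent entries, let $\deg_\zeta$ be the degree on $\C(z)$ with $\deg_\zeta z_i=\zeta_i$.

\begin{lem}\label{S}
The coefficients of $S$ and $S^{-1}$ have poles only along special divisors, and have $\deg_\zeta\le0$ for every such $\zeta$.
\end{lem}
\pf Lemma \ref{band}(b) gives $H_rS=Sg_r$, that is
\[
 \bigl(g_r(z)-g_r(q^\gamma z)\bigr)S_\gamma(z)=\sum_{\xi\cdot\beta<0}(H_r)_\beta(q^{\gamma-\beta}z)\,S_{\gamma-\beta}(z).
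\]
Let $\gamma\ne0$. If the first factor vanishes on a divisor for all $r$, then $q^\gamma z=\pi z$ on it for some $\pi\in W$. For reasons of codimension $\pi$ is a reflection, and the divisor is special. Next, the $\zeta$-leading exponents of $g_1,\ldots,g_n$ form a basis of $\Z^n$. So for some $r$ the first factor has degree $\deg_\zeta g_r$, which is at least $\deg_\zeta(H_r)_\beta$. Both claims follow by induction, and they pass to $S^{-1}$ through the geometric series.\qed

\section{Darboux Transformation and Integrability}

Fix an exceptional system and put
\[
 \cX_k\eqdef\kappa\,\tH^k\sigma\qquad(k\ge0).
\]
These operators preserve $\cP$ by (E1) and (E2). By (E3), $\tH$ is symmetric on $\cU$ and $\langle\cX_kf,g\rangle=(\tH^k\sigma f,\sigma g)$. Hence each $\cX_k$ is symmetric and banded.

\subsection{The spectrum}

We first show that $\tH$ does not raise degrees. Let $x^\nu c(z)$ be its leading term, and suppose $\xi\cdot\nu>0$. The leading exponent of $\hat\cX_k$ is a fixed vector plus $k\nu$. By Lemma \ref{band}(d) it is a partition for every $k$, so $\nu$ is a partition.

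The function $c$ is a combination of $1$ and the $z_i^{\pm1}$. Hence $c(z(\lambda))\ne0$ as soon as $\lambda_n$ and all $\lambda_i-\lambda_{i+1}$ are large. Take $f\in\sigma\cP$ with such a leading exponent $\lambda$. Then $\tH^kf$ has leading exponent $\lambda+k\nu$ for all $k$. This is impossible, since $f$ is a finite sum of eigenfunctions.

Thus $\tH=\tilde h(z)+\text{lower terms}$, where $\tilde h=\sum_i(c_i^+z_i+c_i^-z_i^{-1})+c_0$. The argument holds for every $\xi$. Letting $\xi\to\omega_r$, we get
\begin{equation}
 \deg_r\tA_\mu\le0,\qquad\deg_rU\le0.\label{deg}
\end{equation}
By Lemma \ref{band}(a), {\em all the $\cX_k$ have a common band $\Gamma$}.

The series $\tH^k\sigma S=\kappa^{-1}S\hat\cX_k$ therefore span a finite dimensional right vector space over $\C(z)$, on which $\tH$ acts linearly from the left. By Lemma \ref{band}(c), the minimal polynomial $M(E)$ of this action has $W$-invariant coefficients. In a basis with distinct leading exponents the action is triangular, so the roots of $M$ have the form $\tilde h(q^\gamma z)$. Hence every $W$-image of $\tilde h$ is a shift of $\tilde h$.

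An inversion now gives $c_i^-\in c_i^+q^{\Z}$, and a transposition gives $c_j^\pm=q^{\pm m}c_i^\pm$ for some $m\in\Z$. Therefore
\[
 \tilde h(z)=c\,h(q^{-\ell}z)+c_0,\qquad \ell\in\Z^n\cup(\tfrac12+\Z)^n.
\]
If $c=0$, all the $Q_j$ have eigenvalue $c_0$. Then $\tH-c_0$ annihilates $\sigma\cP$ and so vanishes, contrary to (E1). We may thus normalise $c=1$ and $c_0=0$.

If $\ell$ is half-integral, we replace $a_1$ by $qa_1$ and $\sigma$ by $\sigma\prod_i(1-a_1x_i^{\pm1})$. This preserves (E1)--(E3) and multiplies each $z_i$ by $q^{1/2}$. So we may assume $\ell\in\Z^n$. There is then a unique $\tS=x^\ell+\text{lower terms}$ with
\[
 \tH\tS=\tS h.
\]

\subsection{The intertwining operator}

Put $B=S^{-1}\kappa\tS$ and $B'=\tS^{-1}\sigma S$. Their leading coefficients are constants, and
\begin{equation}
 \hat\cX_k(\mu,\nu)=\sum_pB(\mu,p)\,h_p^k\,B'(p,\nu).\label{BB}
\end{equation}
For $\mu-\nu\notin\Gamma$ this vanishes for all $k$, so each product $B(\mu,p)B'(p,\nu)$ vanishes by Vandermonde's determinant. Hence $B$ and $B'$ have finite support. Moreover $M(E)=\prod_{\gamma\in\operatorname{supp}B'}(E-h_\gamma)$, so the support of $B'$ is $W$-invariant. Let $\delta$ be its leading exponent. It is a partition, and $B'_{-\delta}\ne0$.

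\begin{prop}\label{darb}
There is a non-zero $W$-invariant difference operator of the form $\cF=\tS\,e(z)S^{-1}$. In particular $\tH\cF=\cF H$.
\end{prop}
\pf Multiplication by $P_\delta$ is banded, and $\hat P_\delta=S^{-1}P_\delta S$ has leading term $x^\delta$. The series $B''=B'h^j\hat P_\delta$ has finite support, and
\[
 B''_0=\sum_\gamma B'(0,\gamma)\,h_\gamma^j\,\hat P_\delta(\gamma,0).
\]
The term $\gamma=\delta$ is non-zero, so $B''_0\ne0$ for some $j\ge0$. Fix this $j$ and a finite $W$-invariant set $\Gamma'\supset\operatorname{supp}B''$. Write
\[
 \prod_{\gamma\in\Gamma'\setminus\{0\}}(E-h_\gamma)=\sum_k\pi_k(z)E^k,\qquad
 \cF\eqdef\sum_k\tH^k\sigma H^jP_\delta H_{\pi_k}.
\]
The $\pi_k$ lie in $\C[z^{\pm1}]^W$, so $\cF$ is a $W$-invariant difference operator. Finally,
\[
 \cF S=\tS\sum_kh^kB''\pi_k=\tS\,B''_0\prod_{\gamma\in\Gamma'\setminus\{0\}}(h-h_\gamma)\ne0.
\]
\qed

\subsection{Absence of resonant singularities}

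The recursion for $\tS$ allows poles along the components of the {\em resonances} $h_\beta=h$, $\beta\neq0$. The components are computed in the Appendix. They are reduced and of three kinds.
\begin{itemize}
\item[(R1)] The special divisors $z_i=\pm q^{-m/2}$ for $\beta=me_i$, and $z_iz_j^{\pm1}=q^{-m}$ for $\beta=m(e_i\pm e_j)$. Such a divisor determines $\beta$, and on it $q^\beta z$ is a reflection of $z$.
\item[(R2)] The divisors $z_iz_j^{\mp1}=-1$, for every $\beta\in\Z(e_i\pm e_j)$. These $\beta$ preserve the divisor.
\item[(R3)] For all other $\beta$ the resonance is irreducible and determines $\beta$. It involves exactly the variables $z_i$ with $\beta_i\ne0$, of which there are at least two.
\end{itemize}
Only those of the first kind are special.

\begin{prop}\label{nores}
The coefficients of $\tS$ and $\tS^{-1}$ have poles only along special divisors.
\end{prop}
\pf Put $N_\mu=N(q^\mu z)/N(z)$, a rational function. The symmetry of $\cX_k$ and Lemma \ref{band}(b) show that $N_\mu\hat\cX_k(\mu,\nu)$ is symmetric in $\mu,\nu$. By Vandermonde's determinant this holds for each term of \eqref{BB}. Taking $p=0$, we see that $B'(0,\nu)$ equals $N_\nu B(\nu,0)$ times a non-zero function independent of $\nu$.

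Write $B=\bar B\,d(z)^{-1}$, where the coefficients of $\bar B$ are Laurent polynomials without common factor. The leading coefficient of $B$ is constant, so $d$ is a Laurent polynomial. For some non-zero $\Omega\in\C(z)$ we then have
\begin{gather}
 B'(0,\nu)=\Omega\,d\,N_\nu\bar B(\nu,0),\label{Bp}\\
 N_\nu^{-1}\hat\cX_k(\mu,\nu)=\sum_pF_p\,h_p^k\,\bar B(\mu,p)\bar B(\nu,p),\qquad F_p\eqdef\Omega(q^pz)/N_p.\label{gram}
\end{gather}
For $\nu=-\delta$ the left side of \eqref{Bp} is a non-zero constant. So $\Omega$ has no zero along a non-special divisor, and $d$ can vanish along one only if $\Omega$ has a pole there. Since $\tS=\kappa^{-1}S\bar Bd^{-1}$, it suffices to exclude such poles.

Suppose that $\Omega$ has a pole along a non-special divisor $C$, with local ring $\mathcal{O}$. Let $\Sigma$ be the set of $p$ with $h_p=h$ on $C$. By Lemma \ref{S} the left side of \eqref{gram} lies in $\mathcal{O}$. We may therefore replace $h_p^k$ on the right by $\pi(h_p)$, for any $\pi\in\mathcal{O}[E]$, and stay in $\mathcal{O}$. Take
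\[
 \pi(E)=1-\Bigl(1-\prod_{p\notin\Sigma}\frac{E-h_p}{h-h_p}\Bigr)^{m},
\]
with the product over the finitely many $p$ which occur and with $m$ large. This gives
\begin{equation}
 \sum_{p\in\Sigma}F_p\,\bar B(\mu,p)\bar B(\nu,p)\in\mathcal{O}\qquad\text{for all }\mu,\nu.\label{class}
\end{equation}

Suppose first that $\Sigma=\{0\}$ or that $C$ is of kind (R2). Then $\Sigma$ is a group preserving $C$. Let $\mu$ and $\nu$ be the highest and lowest exponents whose coefficients in $\bar B$ do not vanish on $C$. All the $F_p$ in \eqref{class} have poles of the same order, and $\bar B(\mu,p)\bar B(\nu,p)$ is a unit only for $p=0$. This contradicts \eqref{class}.

Hence every non-special polar divisor of $\Omega$ is of kind (R3), and in particular is defined over $\Bbbk$. For our $C$ we have $\Sigma=\{0,\beta\}$. Use \eqref{class} with $\mu=\nu$, chosen once so that $\bar B(\mu,0)$ is a unit and once so that $\bar B(\mu,\beta)$ is a unit. It follows that $F_0$ and $F_\beta$ have poles of the same order, and that
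\begin{equation}
 \Phi\eqdef\frac{F_\beta}{F_0}=\frac{(\Omega/N)(q^\beta z)}{(\Omega/N)(z)}\quad\text{restricts to a non-zero square in }\C(C).\label{square}
\end{equation}

We show that this is false. Choose $i\ne j$ with $\beta_i\beta_j\ne0$. Let $o(m)$ be the order of $\Omega/N$ along $z_i=\hat a_1q^m$. By \eqref{norm}, $o(m)=1$ for $m\ll0$ and $o(m)=0$ for $m\gg0$. So $o(m+\beta_i)-o(m)$ is odd for some $m$, and $\Phi$ has odd order along $z_i=s\eqdef\hat a_1q^m$.

Choose $z^*\in C$ with $z_i^*=s$ and with the $z_l^*$, $l\ne i,j$, algebraically independent over $\Bbbk(\hat a_1,\ldots,\hat a_4)$. As $s$ is transcendental over $\Bbbk$, this is a generic point of $C$ over $\Bbbk$. Hence the $z_l$, $l\ne j$, are local coordinates on $C$ at $z^*$, and no other divisor defined over $\Bbbk$ contains $z^*$.

The remaining zeros and poles of $\Phi$ have the form $z_l\in\hat a_r^{\pm1}q^{\Z}$. Apart from $z_i=s$, only one with $l=j$ could contain $z^*$. If $\beta$ has a third non-zero entry, this cannot happen, since $z_j^*$ is then transcendental over $\Bbbk(\hat a_1,\ldots,\hat a_4)$. Otherwise $z_j^*$ is algebraic over $\Bbbk(\hat a_1)$, so we would have $r=1$ and $z_j^*\in(z_i^*)^{\pm1}q^{\Z}$. This relation would hold on all of $C$, and $C$ would be special.

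Near $z^*$, therefore, $\Phi|_C$ is a unit times an odd power of the local coordinate $z_i-s$. This contradicts \eqref{square}.\qed

\subsection{The commuting operators}

\begin{prop}\label{comm}
The series $\tH_r\eqdef\tS g_r\tS^{-1}$ are commuting $W$-invariant difference operators, with $\tH_1=\tH$ and $\tH_r\cF=\cF H_r$. The shifts in $\tH_r$ and in $H_r$ have the same convex hull.
\end{prop}
\pf The algebraic relations are immediate. We show that the finite sum
\[
 \tH_r(\mu,0)=\sum_p\tS(\mu,p)\,g_r(q^pz)\,\tS^{-1}(p,0)
\]
is regular along every divisor $C$. By Proposition \ref{nores} we may assume that $C$ is special. Group the $p$ according to the restriction of $h_p$ to $C$. By (R1) each class is a single point or a pair. For a pair $\{p,p'\}$, the difference $h_p-h_{p'}$ vanishes simply on $C$, and $g_r(q^pz)-g_r(q^{p'}z)$ vanishes there too. By the Chinese remainder theorem there is $\sum_k\pi_kE^k\in\mathcal{O}[E]$ which takes the value $g_r(q^pz)$ at each of these $h_p$. Then $\tH_r(\mu,0)=\sum_k\pi_k\tH^k(\mu,0)\in\mathcal{O}$.

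So the coefficients of $\tH_r$ are Laurent polynomials in $z$. We have $\tS=\kappa^{-1}SB$ and $\tS^{-1}=B'S^{-1}\sigma^{-1}$ with $B,B'$ finite. By Lemma \ref{S}, the degrees $\deg_\zeta$ of these coefficients are bounded for each $\zeta$. Thus $\tH_r$ is a finite combination of shifts, with formal series in $x$ as coefficients.

The equation $\tH_r\cF=\cF H_r$ is a linear system over $\C(x)$ for these coefficients, and its solution is unique. So they are rational and $\tH_r$ is $W$-invariant. The last claim holds because convex hulls of shifts add under products.\qed

\section{Explicit Form of the Deformed Hamiltonian}

\subsection{Factorisation of the coefficients}

Order the shifts $T^\mu$ by $\xi\cdot\mu$. The leading terms $Y_r=A_{\omega_r}T^{\omega_r}$ of the $H_r$ commute. As the $\omega_r$ form a basis of $\Z^n$, the leading term of $\cF$ can be written $\tau(x)\prod_rY_r^{m_r}$ with $\tau$ rational. By Proposition \ref{comm} the leading term of $\tH_r$ is $\tau Y_r\tau^{-1}$.

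Let $s_i$ be the reflection in the simple root $\alpha_i$, where $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=e_n$. For $r\ne i$ it fixes $\omega_r$, hence both $Y_r$ and $\tau Y_r\tau^{-1}$. So $s_i(\tau)/\tau$ is invariant under all $T^{\omega_r}$ with $r\neq i$, and depends on $x^{\alpha_i}$ only.

Call $x^\alpha=s$ a {\em root divisor} if $\alpha$ is $e_i$ or $e_i\pm e_j$, $i<j$. Positive roots of equal length are connected by simple reflections through positive roots. Hence the order of $\tau$ along $x^\alpha=s$ depends only on $s$ and the length of $\alpha$. The other zeros and poles of $\tau$ are $W$-invariant and include no fixed divisor of a reflection. They are therefore those of a $W$-invariant rational function $\tau_0$. Thus
\[
 \tau=\tau_0\,x^\theta\prod_i\chi_1(x_i)\prod_{i<j}\chi_2(x_ix_j^{\pm1})
\]
with $\theta\in\Z^n$ and rational $\chi_1,\chi_2$.

Until the end of \S\ref{sec:fe} we replace $\tH_r$ by $\tau_0^{-1}\tH_r\tau_0$. After a rescaling of $\tH_2$, the coefficients $\tA_{\omega_1}$ and $\tA_{\omega_2}$ of the leading shifts are given by \eqref{top}, with $w,v$ replaced by
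\begin{equation}
 \tilde w(y)=\text{const}\cdot w(y)\frac{\chi_1(y)}{\chi_1(qy)},\qquad
 \tilde v(y)=\text{const}\cdot v(y)\frac{\chi_2(y)}{\chi_2(qy)}.\label{wv}
\end{equation}
Put
\[
 b(y)=\tilde w(y)\tilde w(1/qy),\qquad u(y)=\tilde v(y)\tilde v(1/qy),
\]
where $1/qy$ means $(qy)^{-1}$. Both functions are invariant under $y\to1/qy$, and are finite and non-zero at $0$ and $\infty$. We distribute the constants so that $u(0)=1$.

The factors $\chi(y)/\chi(qy)$ have total order zero on every orbit. So $b$ has total order $1$ on each of the eight distinct orbits $a_r^{\pm1}q^{\Z}$, and total order at most $0$ on all others. In particular,
\begin{equation}
 \text{no multiplication $y\to sy$ with $s\ne1$ preserves the zeros and poles of $b$.}\label{rigid}
\end{equation}
Indeed, such an $s$ would be a root of unity permuting these eight orbits, which \eqref{gen} forbids.

\subsection{Functional equations}\label{sec:fe}

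Write
\begin{equation}
 \tH_2=\sum_{\mu\in W\omega_2}\tA_\mu T^\mu+\sum_{\mu\in I}\tA_\mu U_\mu T^\mu+U_0.\label{H2}
\end{equation}
In the Appendix we draw three consequences from $[\tH,\tH_2]=0$. The first is that $U_{\pm e_1}=\phi(x_2)$ and $U_{\pm e_2}=\phi(x_1)$. Here $\phi(y)=\phi(1/y)$, and the dependence of $\phi$ on $x_3,\ldots,x_n$ is suppressed. The other two are
\begin{align}
 (T_1T_2-1)U&=u(\tfrac{x_1}{x_2})\bigl(\phi(qx_1)-\phi(x_2)\bigr)+u(\tfrac{x_2}{x_1})\bigl(\phi(qx_2)-\phi(x_1)\bigr),\label{FE1}\\
 (T_1-1)\bigl(U_0-\phi(x_2)U\bigr)&=\sum_{\nu\in I,\ \nu\perp e_1}b_\nu\bigl(u(qx_1x^\nu)-u(q^{-1}x_1x^{-\nu})\bigr),\label{FE2}
\end{align}
where $b_\nu=b(x^\nu)\prod_{\mu\in I,\ \mu\perp e_1,\nu}u(x^{\nu+\mu})$. In particular $b_{\pm e_2}=\check b(x_2^{\pm1})$, with
\[
 \check b(y)=b(y)\prod_{j\ge3}u(yx_j^{\pm1})=\check b(1/qy).
\]

We solve these equations in five steps, using the following remark. Suppose that $T^\mu$ moves a divisor $Z$, and that $(T^\mu-1)f$ is regular along all $T^\mu$-translates of $Z$. Then the rational function $f$ is regular along them too, since otherwise it would have infinitely many poles.

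\medskip\noindent{\em Step 1: $U$ has poles only along divisors $x_i=s$.}
Let $Z$ involve two variables, say $x_1$ and $x_2$. It is not fixed by both $T_1T_2$ and $T_1T_2^{-1}$. By the symmetry $x_2\to1/x_2$ we may assume that $T_1T_2$ moves it. The right side of \eqref{FE1} is regular along its translates, so $U$ is regular along $Z$.

\medskip\noindent{\em Step 2: the function $u$.}
Put $y=x_1/x_2$. Modulo functions regular along all divisors $y=\text{const}$, equation \eqref{FE2} and its image under $x_1\leftrightarrow x_2$ read
\begin{align*}
 (T_1-1)U_0&\equiv\check b(x_2/q)\,u(qy)-\check b(x_2)\,u(y/q),\\
 (T_2-1)U_0&\equiv\check b(x_1/q)\,u(y/q^2)-\check b(x_1)\,u(y).
\end{align*}
Let $s$ be the smallest pole of $u$ in some orbit. Apply $T_2-1$ to the first line and $T_1-1$ to the second, and compare them along $y=q^2s$. We find that $\bigl(\check b(x_1/q)-\check b(qx_2)\bigr)u(y/q^2)$ is regular there. So $\check b(qsx_2)=\check b(qx_2)$, and $s=1$ by \eqref{rigid}. The bracket vanishes simply, so the pole is simple.

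By the symmetry $y\to1/qy$, the only possible poles of $u$ are simple ones at $1$ and $1/q$. Hence
\begin{equation}
 u(y)=\frac{(1-t'y)(1-qy/t')}{(1-y)(1-qy)}\label{u}
\end{equation}
for some $t'$, determined up to $t'\to q/t'$. Comparing total orders on orbits, we may take $t'\in tq^{\Z}$. If $t\in q^{\frac12+\Z}$, both choices qualify and we take $t'\ge q^{1/2}$. If $u=1$ we take $t'=1$.

Let $v'$ be $v$ with $t'$ in place of $t$. Then $\tilde v=\text{const}\cdot v'\,\psi_2(y)/\psi_2(qy)$ with $\psi_2$ rational. By \eqref{u}, the quotient $\psi_2(y)/\psi_2(1/y)$ changes by a constant factor under $y\to qy$, so it equals $\pm y^m$. After multiplying $\psi_2$ by $y^{-m/2}$ we have $\psi_2(1/y)=\pm\psi_2(y)$. The function
\[
 G_2=\prod_{i<j}\psi_2(x_ix_j^{\pm1})
\]
is rational, invariant under inversions, and symmetric or antisymmetric. Conjugation by $G_2$ replaces $\tilde v$ by a constant multiple of $v'$.

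\medskip\noindent{\em Step 3: the case $u=1$.}
Here $t\in q^{\Z}$ and $v'=1$. By \eqref{FE1}, $U-\phi(x_1)-\phi(x_2)$ is invariant under $T_1T_2$, and by symmetry under $T_1T_2^{-1}$. So it is independent of $x_1$ and $x_2$. All mixed second derivatives of $U$ therefore vanish, and $U$ is a symmetric sum of functions of one variable. This is alternative (ii), with $G=\tau_0G_2$.

From now on $u\ne1$. By \eqref{u}, the Taylor coefficients of $u$ at $0$ are then all non-zero.

\medskip\noindent{\em Step 4: the poles along $x_1=s$.}
Let $s$ be smallest in its orbit such that $U$ or $\phi(x_1)$ has a pole along $x_1=s$. By \eqref{FE1}, $U-u(x_2/x_1)\phi(x_1)$ is regular there. So $\phi(x_1)$ has a pole. Since $U$ is invariant under $x_2\to1/x_2$, the product
\[
 \bigl(u(x_2/x_1)-u(x_1x_2/q)\bigr)\phi(x_1)
\]
is regular. Its coefficient of $x_2$ shows that $(x_1^{-1}-x_1/q)\phi(x_1)$ is regular. Hence $s^2=q$ and the pole is simple.

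Using $x_1\to1/x_1$, we conclude that $U$ and $\phi(x_1)$ are regular along $x_1=s$, except for at most simple poles at $s^2=q^{\pm1}$. The right side of \eqref{FE2} is regular along every $x_1=s$, so the same conclusion holds for $U_0$. By symmetry it holds for $U$, $U_0$ and $\phi(x_2)$ along $x_2=s$.

\medskip\noindent{\em Step 5: the function $b$.}
Put $y=x_2$. By Step 4, the terms $\nu=\pm e_2$ of \eqref{FE2} together are regular along $y=s$, except for at most double poles at $s^2=q^{\pm1}$. Their coefficient of $x_1^m$ is a non-zero multiple of
\[
 J_m=\check b(y)\bigl((qy)^m-(qy)^{-m}\bigr)+\check b(1/y)\bigl((q/y)^m-(q/y)^{-m}\bigr).
\]
So the same bound holds for
\[
 J_2-(q/y+y/q)J_1=(q-q^{-1})(y-y^{-1})\bigl(qy-(qy)^{-1}\bigr)\check b(y).
\]
A pole of $b$ at $y^2=q$ would give one at $y^2=q^{-3}$, which this bound excludes. Hence $(1-y^2)(1-qy^2)^2(1-q^2y^2)\,b(y)$ is a polynomial of degree eight.

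It has a zero in each of the eight orbits $a_r^{\pm1}q^{\Z}$, hence exactly one. Call $1/a'_r$ the zero in $a_r^{-1}q^{\Z}$. Then $b=\text{const}\cdot w'(y)w'(1/qy)$, where $w'$ is $w$ with parameters $a'_r$. As in Step 2,
\[
 \tilde w=\text{const}\cdot w'\,\psi_1(y)/\psi_1(qy),\qquad\psi_1(1/y)=\pm\psi_1(y),
\]
where $\psi_1$ is rational or $y^{1/2}$ times a rational function.

\subsection{Analyticity of the eigenfunctions}

We return to the original $\tH$ and put $G=\tau_0G_2\prod_i\psi_1(x_i)$. Square roots are continued along rays from the origin. We have shown that
\[
 \tH=c\,GLG^{-1},\qquad L=H'+V,
\]
where $V$ is a $W$-invariant rational function. Its poles lie on $x_i^2=q^{\pm1}$, because the other poles of $\sum_\mu A'_\mu$ are simple and lie on fixed divisors of reflections, where they cancel.

The space $\cV=G^{-1}\cU$ is stable under $L$, and $G^{-1}\sigma\cP\subset\cV\subset G^{-1}\cP$. For each of the divisors $x_1=1$, $x_1=-1$ and $x_1=x_2$, the corresponding reflection multiplies all elements of $\cV$ by one sign $\varepsilon$. The function $\psi_1$ is rational and invariant exactly when the first two signs are $+$. It remains to determine $V$ and the signs.

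\medskip\noindent{\em No poles along $x_1=s$.}
The polar divisors of the elements of $\cV$ form a finite $W$-invariant set. Let $s$ be smallest in its orbit such that some $f\in\cV$ has a pole along $x_1=s$. Along $x_1=qs$ the function $T_1^{-1}f$ is singular, while $Lf$, $f$ and the other $T^\mu f$, $\mu\in I$, are regular. So either $qs=a'_r$ for some $r$, or $(qs)^2\in\{q^{-1},1,q\}$.

In the second case $1/s$ is a smaller pole in the same orbit, which is absurd. In the first case the orbit of $1/s$ contains poles, and its smallest one satisfies neither condition. So there are no such poles.

\medskip\noindent{\em Test functions.}
Let $p$ be a generic point of one of the divisors $x_1=\pm1$, $x_1=\pm q^{1/2}$, $x_1=x_2$, and let $m$ be large. Since $\cP$ separates $W$-orbits, there is $f\in G^{-1}\sigma\cP$ with two properties. It is finite and non-zero at $q^{me_1}p$. It vanishes to any prescribed order at the points $q^\gamma p$, $\sum_i|\gamma_i|\le m$, which are not $W$-conjugate to $q^{me_1}p$. Put
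\[
 \Theta(x)=f(q^{me_1}x)\prod_{j=0}^{m-1}A'_{e_1}(q^{je_1}x).
\]
Along a generic curve through $p$, and up to terms tending to zero,
\begin{equation}
 L^mf=\begin{cases}\Theta&\text{for }x_1=\pm q^{1/2},\\
 \Theta+\varepsilon\,\Theta^{\rm refl}&\text{for }x_1=\pm1\text{ or }x_1=x_2,\end{cases}\label{test}
\end{equation}
where $\Theta^{\rm refl}$ is the reflected function. In the first case the conjugate point has $\gamma=-(m+1)e_1$ and does not contribute.

Along $x_1=\pm1$, $\Theta$ has a simple pole and $L^mf$ has none. So $\varepsilon=+$ on both divisors. Thus $G$ is rational and the elements of $\cV$ are invariant under inversions.

Along $x_1=\pm q^{1/2}$, $\Theta$ is finite and non-zero, hence so is $f_1=L^mf\in\cV$. The function $H'f_1$ is regular there, since $(T_1^{-1}-1)f_1$ vanishes by invariance. So $Vf_1=Lf_1-H'f_1$ is regular, and $V$ has no pole there. Thus $V\in\cP$. By \eqref{deg}, $\deg_1V\le0$, so $V$ is constant. This proves alternative (i).

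\medskip\noindent{\em Polynomiality for $t\notin q^{\Z}$.}
Let $\mathcal{E}$ be the space of all rational eigenfunctions of $H'$ with a given eigenvalue. Their leading exponents $\lambda\in\Z^n$ all give the same value of $h(z'(\lambda))$, where $z'$ refers to the primed parameters. By \eqref{gen} they share the values of both positive sums $\sum_i(t'^{\,n-i}q^{\lambda_i})^{\pm1}$. So there are finitely many such exponents, and $\mathcal{E}$ is finite dimensional. It is stable under $W$ and all the $H'_r$. As above, it has no poles along $x_i=s$.

Let $Z$ be another polar divisor of $\mathcal{E}$. Choose a real vector $\zeta\ne0$ orthogonal to the shifts which fix $Z$. After translating $Z$, we may assume that $q^\gamma Z$ is not polar when $\zeta\cdot\gamma<0$. Let $\omega=(\operatorname{sgn}\zeta_i)_i$ have $r$ non-zero entries. It is the only shift in $H'_r$ which maximises $\zeta\cdot\mu$.

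Take $f\in\mathcal{E}$ singular along $Z$. Along $q^{-\omega}Z$ the function $T^\omega f$ is singular, whereas $H'_rf$ and the other shifts of $f$ in it are regular. So $A'_\omega$ vanishes there, or some coefficient of $H'_r$ has a pole there. Hence $Z$ is a root divisor. By symmetry let it be $x_1x_2=s$, and take $\zeta=-e_1-e_2$. The argument then says that the smallest pole $s$ in any orbit satisfies
\[
 q^2s\in\{t',\,qt',\,q^{-1},\,1,\,q\}.
\]
If the orbit is its own inverse, our choice of $t'$ gives $|s|>1$, and $1/s$ is a smaller pole. If it is not, the inverse orbit contains poles but none of the permitted values. Both cases are impossible.

So $\cV$ consists of Laurent polynomials. Finally, $\Theta$ has a simple pole along $x_1=x_2$, because $t'\notin q^{\Z}$. By \eqref{test}, $\varepsilon=+$ there too. Hence $G$ is $W$-invariant and $\cV\subset\cP$. This completes the proof of Theorem \ref{main}.\qed

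\section{Summary and Comments}

For generic Askey-Wilson parameters, the Koornwinder system in two or more variables has no interacting exceptional deformation. The determinants \eqref{det} show that the non-interacting alternative, at $t\in q^{\Z}$, does occur. In particular, for $t\notin q^{\Z}$ no choice of virtual states can produce a new system with properties (E1)--(E3).

The difference from one variable is visible in Step 4 of \S\ref{sec:fe}. The multi-indexed Hamiltonians of \cite{os27} have apparent singularities, located by the zeros of $\Xi_{\mathcal{D}}$. When a second particle is present, a singularity at $x_1=s$ is possible only if the pair interaction $u(x_2/s)$ is invariant under $x_2\to1/x_2$. For non-constant $u$ this leaves only the poles of the original system.

The theorem does not cover parameters violating \eqref{gen}, such as the $q$-Racah truncations, or the Wilson limit. It also leaves open difference equations of higher order, and weights of other types, such as those of Gasper and Rahman \cite{gr}. These are the natural places in which to look for interacting multi-indexed polynomials of several variables.

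\appendix
\section{Two Calculations}

First we factorise the resonances. We have
\[
 h_\beta-h=\sum_i(q^{\beta_i}-1)(z_i-q^{-\beta_i}z_i^{-1}).
\]
The case of one non-zero $\beta_i$ is clear. Otherwise let $\beta_1\beta_2\ne0$. Up to a unit the expression is a monic quadratic in $z_1$ with constant term $-q^{-\beta_1}$. If it factorises, both roots are monomials in the other variables. Their sum has two terms, so $\beta_3=\cdots=\beta_n=0$. Their product gives $(q^{\beta_1}-1)^2q^{-\beta_1}=(q^{\beta_2}-1)^2q^{-\beta_2}$, that is $|\beta_1|=|\beta_2|$. For $\beta=m(e_1-e_2)$,
\[
 h_\beta-h=(q^m-1)(z_1-q^{-m}z_2)(1+z_1^{-1}z_2^{-1}),
\]
and the case $\beta=m(e_1+e_2)$ follows by $z_2\to1/z_2$. In the irreducible case the ratio of the coefficients of $z_i^{-1}$ and $z_i$ determines $\beta_i$. This proves (R1)--(R3).

Next we expand $[\tH,\tH_2]=0$, with $\tH_2$ as in \eqref{H2}. For orthogonal $\mu,\nu\in I$, the product form \eqref{top}, \eqref{wv} gives
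\begin{equation}
 \tA_\mu\,T^\mu(\tA_\nu)=\tA_{\mu+\nu}\,u(x^{\mu-\nu}),\qquad
 \tA_\nu\,T^\nu(\tA_{-\nu})=b(x^\nu)\prod_{\mu\in I,\ \mu\perp\nu}u(x^{\nu+\mu}).\label{A1}
\end{equation}
The coefficient of $T^{2\mu}$ in the commutator is $\tA_\mu T^\mu(\tA_\mu)\,(T^\mu-1)U_\mu$. Hence $U_{\pm e_i}$ does not depend on $x_i$, and $W$-invariance gives the function $\phi$. The coefficient of $T_1T_2$ is
\[
 \tA_{e_1}T_1(\tA_{e_2})(T_1U_{e_2}-U_{e_1})+\tA_{e_2}T_2(\tA_{e_1})(T_2U_{e_1}-U_{e_2})-\tA_{e_1+e_2}(T_1T_2-1)U,
\]
which gives \eqref{FE1}. The coefficient of $T_1$ is
\[
 \tA_{e_1}(T_1-1)(U_0-U_{e_1}U)+\sum_{\nu\perp e_1}\Bigl(\tA_\nu T^\nu(\tA_{e_1-\nu})-\tA_{e_1+\nu}T^{e_1+\nu}(\tA_{-\nu})\Bigr).
\]
By \eqref{A1} and $u(y)=u(1/qy)$, the two products in the sum are $\tA_{e_1}b_\nu\,u(q^{-1}x_1x^{-\nu})$ and $\tA_{e_1}b_\nu\,u(qx_1x^\nu)$. This gives \eqref{FE2}.

\end{document}
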